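\documentclass[leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\e{\varepsilon}
\def\bs{\setminus}
\def\dist{\operatorname{dist}}
\def\spt{\operatorname{spt}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\qed{\hfill$\Box$\bigskip}
\def\nd{\noindent Proof. }
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cor}[equation]{Corollary}
\begin{document}

\centerline{\Large\textbf{Global minimal sets that look like a union of planes}}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\textbf{Abstract.}}

\bigskip

We solve the Bernstein problem for Almgren minimal sets whose blow-in limit is an almost orthogonal union of planes, for any number of planes, in any dimension and codimension. In dimension $d\ge3$ these sets are the unions of affine planes. In dimension 2 they are the unions of affine planes and of some explicit rational complex curves. No orientation or topological condition is assumed. We also prove an $\e$-regularity theorem near these cones. For two planes of dimension $d\ge 3$, both results hold as soon as the angle between the planes exceeds $2\arcsin(2/d)$.

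\bigskip

\setcounter{section}{-1}
\section{Introduction}

The subject of this paper is the Bernstein problem for soap films of codimension larger than one. Given a minimal cone, one wants to know all the minimal sets in $\R^n$ that resemble it at infinity. We answer this question for unions of almost orthogonal planes.

We begin with the definitions. Throughout, $2\le d<n$.

\begin{defn}[Minimal sets]
Let $U$ be $\R^n$ or an open ball. A deformation in a compact ball $B\subset U$ is a Lipschitz map $\varphi:\R^n\to\R^n$ with $\varphi(B)\subset B$ and $\varphi=id$ outside $B$. A relatively closed set $E\subset U$ of locally finite $H^d$ measure is (Almgren) minimal in $U$ if
$$H^d(E\cap B)\le H^d(\varphi(E\cap B))$$
for all such $B$ and $\varphi$. We always assume that $E$ is reduced, which means that $E$ is the support in $U$ of $H^d|_E$.
\end{defn}

A blow-in limit of a minimal set $E$ in $\R^n$ is a limit of $r_j^{-1}E$ with $r_j\to\infty$. It is a minimal cone. For $d=2$ and $n=3$, the set $E$ is itself a cone. David \cite{DJT} proved this when the blow-in limit is a plane or a triple junction. The tetrahedral case was studied by Liang \cite{LiT} and settled by Caselli and Lihn \cite{CL}.

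In higher codimension the simplest new cones are unions of planes. We call $C=P_1\cup\dots\cup P_k$ a \emph{transverse union} if the $P_i$ are linear $d$-planes with $P_i\cap P_j=\{0\}$ for $i\ne j$. It is \emph{$\e$-orthogonal} if
$$|\langle v,w\rangle|\le\e|v||w|\quad\mbox{for }v\in P_i,\ w\in P_j,\ i\ne j,$$
and \emph{orthogonal} if this holds with $\e=0$. For $\e<1/k$ the sum of the $P_i$ is direct. Orthogonal unions are minimal, by a projection inequality that goes back to Morgan \cite{Mo82,Mo84}. Liang proved that $\e$-orthogonal unions are minimal for small $\e$ \cite{2p,Li15}.

Such a cone can be the blow-in limit of a minimal set which is not a cone, for instance the conic $\{zw=1\}\subset\C^2$. Here is the list of sets that we shall meet.

\begin{defn}[Standard sets]
Let $C$ be $\e$-orthogonal with $\e<1/k$. Let $I\subset\{1,\dots,k\}$ be nonempty, and set $V_I=\bigoplus_{i\in I}P_i$.

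1) If $I=\{i\}$, a piece of type $I$ is an affine plane parallel to $P_i$.

2) If $\#I\ge2$, pieces of type $I$ exist only when $d=2$ and $V_I$ has an orthogonal complex structure for which all the $P_i$, $i\in I$, are complex lines. For any such structure, they are the curves
\be\label{curve}
\Big\{h+\sum_{i\in I}\frac{v_i}{\zeta-\zeta_i}\ :\ \zeta\in(\C\cup\{\infty\})\bs\{\zeta_i:i\in I\}\Big\},
\ee
where $h\in\R^n$, $v_i\in P_i\bs\{0\}$, and the $\zeta_i\in\C$ are distinct.

A standard set for $C$ is a union of pieces whose types form a partition of $\{1,\dots,k\}$.
\end{defn}

\begin{thm}\label{main}
For all $d,k,n$ there is $\e>0$ with the following property. If $C\subset\R^n$ is an $\e$-orthogonal union of $k$ planes of dimension $d$, then the minimal sets in $\R^n$ that have $C$ as a blow-in limit are exactly the standard sets for $C$.
\end{thm}

For two planes of dimension at least 3, we do not need to stay near the orthogonal position. The angle between two planes means here the least angle between a vector of one and a vector of the other.

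\begin{thm}\label{two}
Let $d\ge3$, and let $P_1,P_2\subset\R^n$ be $d$-planes whose angle exceeds $2\arcsin(2/d)$. Then the minimal sets in $\R^n$ that have $P_1\cup P_2$ as a blow-in limit are exactly the unions of a translate of $P_1$ and a translate of $P_2$.
\end{thm}

The order $1/d$ cannot be improved, because $P_1\cup P_2$ is not minimal when its $d$ characteristic angles add up to less than $2\pi/3$ (Lawlor \cite{La94}).

The third result is local. It assumes only that $E$ is close to the cone at one scale, for the distance $\delta_s$ defined at the end of this section.

\begin{thm}\label{local}
Let $C$ be an orthogonal union of $k$ planes, or a union of $k=2$ planes as in Theorem \ref{two}. There is $\e_0>0$ such that the following holds whenever $E$ is minimal in $B(0,2)$ and $\delta_2(E,C)\le\e_0$. The set $E\cap\overline B(0,1)$ is a finite union of compact connected embedded minimal submanifolds with boundary, any two of which meet in a finite set. Their boundary components are the $k$ disjoint spheres that form $E\cap\partial B(0,1)$.

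If $d=2$, each submanifold is diffeomorphic to a sphere with holes. If $d\ge3$, there are $k$ submanifolds, and the $i$th is a graph over a domain of $P_i$.
\end{thm}

The closest earlier work is \cite{Li16}, on the case $d=k=2$, $n=4$. It is asserted there that a global minimal set near two almost orthogonal planes is a cone. Theorem \ref{main} confirms this when the two characteristic angles differ. When they are equal, the planes are complex lines, and the conics (\ref{curve}) must be added to the list. We do not use \cite{Li16}. For $d=2$, David \cite{DJT,DEpi} describes a minimal set near a point where the tangent cone is known. Theorem \ref{local} does not presuppose such a point, and the conics show that there may be none.

For oriented objects, Micallef \cite{Mi} gave conditions under which a stable minimal surface is a complex curve. Edelen, Reyna and Minter \cite{ERM1,ERM2} classified entire area-minimizing 2-dimensional currents with quadratic growth in $\R^4$, and those of density two in $\R^n$. Lee \cite{Lee} studied stationary integral cycles asymptotic to two oriented planes. These results do not apply directly to minimal sets, which can have triple junctions and need not carry any integral cycle.

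Our proof starts from a topological property at large scale. If the projection of $E$ onto $P_i$ missed a typical point, we could deform $E$ so as to save a whole disc. Together with an upper bound for the measure, this forces equality in the projection inequality, and so settles the orthogonal case and Theorem \ref{two}. This is Part I. In Part II we apply this classification at the scale where a minimal set stops resembling the cone. We obtain Theorem \ref{local}, and then both directions of Theorem \ref{main}.

The constant $\e$ in Theorem \ref{main} comes from compactness and is not explicit. We make no claim about 2-planes with arbitrary angles.

\medskip

\noindent\textbf{Notation}

$B(x,r)$ and $\overline B(x,r)$ are open and closed balls, and $\omega_d$ is the volume of the unit $d$-ball;

$p_i$ is the orthogonal projection onto $P_i$;

at a smooth point $x$, $A(x)$ is the second fundamental form, and $T_x$ is the tangent plane, identified with the orthogonal projection onto it;

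for $s>0$, we use the following distance, which is continuous in $s$:
$$\delta_s(E,F)=\frac1s\sup_{|x|\le s}|\dist(x,E)-\dist(x,F)|.$$

\part{Orthogonal unions, and unions of two planes}

\section{Introduction}

In this part we describe the ends of a global minimal set (Section 2), compare the set with two deformations (Section 3), and draw the conclusions (Sections 4 and 5). We rely on the following known facts.

\smallskip

(A) A minimal set is rectifiable \cite{Al76}, and so defines a stationary varifold of multiplicity one. Its density ratios are nondecreasing. Its blow-up and blow-in limits are minimal cones \cite{DJT}.

\smallskip

(B) A sequence of minimal sets has a subsequence that converges locally in Hausdorff distance. The limit is a (possibly empty) reduced minimal set, and the Hausdorff measures converge weakly (\cite{Dlim}; \cite{DJT}, Sections 3 and 4).

\smallskip

(C) Near a point where this limit is a smooth submanifold, the sets are eventually single graphs over it, and they converge smoothly. This follows from (B) and Allard's theorem \cite{All72}.

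\smallskip

(D) A 2-dimensional minimal cone meets the unit sphere in finitely many great circles and arcs of great circles. They are disjoint, except that the arcs meet in threes at their endpoints (\cite{DJT}, Proposition 14.1).

\section{The sheets of a minimal set near a union of planes}

Fix a transverse union $C$. Fix $\eta\in(0,\frac1{10}]$ so small that the cones $\{x:\dist(x,P_i)\le\eta|x|\}$ meet pairwise only at $0$. The first lemma says that the sheets of $E$ cannot turn slowly over many scales. Estimates of this kind are classical (compare \cite{AA}), and we give a short proof.

\begin{lem}\label{sheets}
There are $\gamma,\beta>0$ and $K>1$ with the following property. Let $0\le a<b\le\infty$, let $E$ be minimal in $B(0,b)$, and suppose that $\delta_s(E,C)\le\gamma$ for $a<s<b$. Then $E\cap\{Ka<|x|<b/K\}$ consists of $k$ disjoint smooth sheets. The $i$th sheet is the graph of a map $u_i$ from an annular domain of $P_i$ to $P_i^\perp$, with $|u_i(z)|/|z|+|Du_i(z)|\le\eta$. For $x,y$ in the same sheet with $|x|\le|y|$,
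\be\label{drift}
|x||A(x)|+|T_x-T_y|\le K\Big(\Big(\frac a{|x|}\Big)^\beta+\Big(\frac{|y|}b\Big)^\beta\Big).
\ee
\end{lem}

\nd Set $\kappa(s)=s\sup\{|A(x)|:x\in E,\ |x|=s\}$. Let $L\ge4$. By (B) and (C), if $E$ is minimal in $B(0,2L)$ and $\delta_{2L}(E,C)$ is small enough, then $E\cap\{1/L\le|x|\le L\}$ consists of $k$ graphs as in the statement, and $\kappa\le1$ on $[1/L,L]$. We claim that for some $L$ and some such small $\gamma$, the condition $\delta_{2L}(E,C)\le\gamma$ also gives
\be\label{quarter}
\kappa(1)\le\frac14\sup_{[1/L,L]}\kappa.
\ee

Suppose not. Taking $L=j$, we get sets $E_j\to C$ with $\kappa_j(1)>m_j/4$, where $m_j=\sup_{[1/j,j]}\kappa_j$. We may assume that $\kappa_j(1)$ is always attained on the sheet over the same plane $P_i$. Let $u_j$ be the graph function of this sheet, and $\ell_j$ its first order Taylor polynomial at a fixed unit vector. Set $v_j=(u_j-\ell_j)/m_j$. The minimal surface system reads
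\be\label{mss}
\sum_{l,m}g^{lm}D_{lm}u=0,\quad\mbox{where }(g^{lm})=(I+Du^TDu)^{-1}.
\ee
Since $u_j\to0$ smoothly on compact subsets of $P_i\bs\{0\}$, the $v_j$ solve linear equations that converge to the Laplace equation. Also $|z||D^2v_j|\le1+o(1)$ locally uniformly. So a subsequence converges smoothly to a harmonic map $v$ on $P_i\bs\{0\}$, with $|D^2v|\le1/|z|$, and $|D^2v|\ge1/4$ at some point.

The upper bound gives $|Dv|=O(1+|\log|z||)$. Hence $v$ is bounded near $0$, extends harmonically there, and grows less than quadratically. It is therefore affine, a contradiction. This proves (\ref{quarter}).

Now apply the claim to $s^{-1}E$ for all $s$ with $a<2Ls<b$. The graphs fit together. Iterating (\ref{quarter}), we get $\kappa(s)\le4^{-m}$ whenever $m\ge1$, $L^ma<s$ and $2L^ms<b$. This is the bound for $A$, with $\beta=\log4/\log L$. For the bound on $T_x-T_y$, integrate $|A|$ along a path in the sheet that lies first over a radial segment and then over an arc of a sphere.\qed

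Suppose that sets $E_j$ satisfy the hypotheses of the lemma with radii $a_j,b_j$. We call a sequence of scales $s_j$ \emph{intermediate} if $a_j/s_j\to0$ and $s_j/b_j\to0$.

\begin{cor}\label{inter}
For an intermediate sequence, every limit of $s_j^{-1}E_j$ is a transverse union of $k$ planes. If $s_j^{-1}E_j$ converges for one intermediate sequence, then it converges to the same limit for all of them.
\end{cor}

\nd By (\ref{drift}), the limit of the $i$th sheet is the graph of an affine map on $P_i\bs\{0\}$. This map is linear, because it is bounded by $\eta|z|$. Again by (\ref{drift}), the tangent planes of a sheet at two intermediate scales differ by $o(1)$.\qed

\begin{lem}\label{remov}
Suppose that every blow-up limit of a minimal set $E$ at $x$ is a transverse union. Then near $x$, the set $E$ is a finite union of smooth minimal submanifolds that meet only at $x$.
\end{lem}

\nd By (C), for small $r$ the set $E\cap B(x,r)\bs\{x\}$ is smooth and transverse to the spheres centered at $x$. Each of its finitely many components has only single planes as blow-up limits, so it has density one at $x$. Each component is stationary in $B(x,r)$, since cutting off a vector field at distance $s$ from $x$ produces an error $O(s^{d-1})$. We conclude by Allard's theorem.\qed

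Set $\Phi(z)=\log|z|$ if $d=2$, and $\Phi(z)=|z|^{2-d}$ if $d\ge3$.

\begin{pro}\label{ends}
Let $E$ be minimal in $\R^n$, with $C$ as a blow-in limit. Outside a compact set, $E$ is the disjoint union of the graphs of $k$ maps $u_i:P_i\bs\overline B(0,R_0)\to P_i^\perp$. There are vectors $h_i,q_i$ such that
\be\label{expand}
u_i=h_i+q_i\Phi+w_i,\qquad |w_i|+|z||Dw_i|=O(|z|^{3/2-d}).
\ee
\end{pro}

\nd Let $r_j^{-1}E\to C$. We first show that $\delta_s(E,C)\le\gamma$ for all large $s$. Otherwise let $t_j>r_j$ be the first scale where $\delta_{t_j}(E,C)=\gamma$. Then $t_j/r_j\to\infty$, and along a subsequence $t_j^{-1}E$ converges to a cone $C'\ne C$. Since $C$ and $C'$ are cones, $(\lambda_jr_j)^{-1}E\to C$ and $(t_j/\lambda_j)^{-1}E\to C'$ when $\lambda_j\to\infty$ slowly enough. This contradicts Corollary \ref{inter}, with $a_j=r_j$ and $b_j=t_j$.

So Lemma \ref{sheets} applies with $b=\infty$. The tangent planes of the $i$th sheet have a limit at infinity, and the scales $r_j$ show that it is $P_i$. Thus $u=u_i$ satisfies $Du=O(|z|^{-\mu})$ for some $\mu>0$. Interior estimates for (\ref{mss}) give $D^2u=O(|z|^{-1-\mu})$, and hence $\Delta u=O(|z|^{-1-3\mu})$.

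Let $\sigma\in(1-3\mu,1)$ be a non-integer. The standard theory of the Laplacian on exterior domains provides $w$ with $\Delta w=\Delta u$ and $|w|+|z||Dw|=O(|z|^\sigma)$. The harmonic map $u-w$ is $o(|z|)$, so it equals $h+q\Phi+O(|z|^{1-d})$, with the corresponding bound for the gradient. Choosing $\sigma<1-2\mu$, we can replace $\mu$ by $\min(2\mu,d-1)$. After finitely many steps $\mu=d-1$. One more step, with $\sigma=3/2-d$, gives (\ref{expand}).\qed

\section{A topological property of the ends}

Let $E$ be as in Proposition \ref{ends}. For large $R$, let $E_R$ be the compact set obtained from $E$ by removing the graphs of the $u_i$ over $\{|z|>R\}$. Let $\Gamma_i$ be the graph of $u_i$ over $\{|z|=R\}$, and set $\Gamma=\bigcup_i\Gamma_i$. Since $Du_i\to0$,
\be\label{rough}
H^d(E_R)=k\omega_dR^d+o(R^d).
\ee

On $\{|z|=R\}$ the map $h_i+q_i\Phi$ is a constant $c_i$. Let $D_i$ be the graph over $\{|z|\le R\}$ of
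$$z\mapsto c_i+\frac{|z|}R\,w_i\Big(\frac{Rz}{|z|}\Big).$$
This is a Lipschitz disc bounded by $\Gamma_i$. Its slope is $O(R^{1/2-d})$, so
\be\label{disc}
H^d(D_i)=\omega_dR^d+O(R^{1-d}).
\ee

We use the minimality of $E$ in the following form:
\be\label{compare}
H^d(E_R)\le H^d(\varphi(E_R))\ \mbox{ if }\varphi:E_R\to\R^n\mbox{ is Lipschitz and }\varphi|_\Gamma=id.
\ee
Indeed, $E$ is a smooth manifold near $\Gamma$, so $\varphi-id$, extended by zero, is Lipschitz on $E$. Extend it to a compactly supported Lipschitz map of $\R^n$. Then $\varphi$ becomes a deformation in a large ball, and (\ref{compare}) follows.

\begin{lem}\label{upper}
$H^d(E_R)\le k\omega_dR^d+o(1)$ as $R\to\infty$.
\end{lem}

\nd Let $W\subset(\R^d)^k$ be the union of the closed unit discs of the $k$ factors. It is a Lipschitz retract of $(\R^d)^k$: replace each coordinate $x_i$ by the vector with the same direction and with length $\min\{1,(|x_i|-\max_{j\ne i}|x_j|)_+\}$.

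There is a Lipschitz map $\psi:W\to\R^n$ that sends the $i$th disc onto $[0,c_i]\cup D_i$ and restricts to a diffeomorphism from its boundary onto $\Gamma_i$. The inverses of these diffeomorphisms extend to a Lipschitz map $f:\R^n\to W$. Apply (\ref{compare}) to $\psi\circ f$, and use (\ref{disc}).\qed

The next lemma is the topological step. It is a version in higher codimension of an argument of Liang (\cite{LiT}, Section 2), extended in \cite{CL}, where a hole in a film is enlarged to save area.

\begin{lem}\label{nohole}
Let $R$ be large and $1\le i\le k$. No continuous map $g:E_R\to S^{d-1}$ has degree $\pm1$ on $\Gamma_i$ and degree $0$ on every $\Gamma_j$, $j\ne i$.
\end{lem}

\nd Suppose that $g$ exists. Identify $S^{d-1}$ with $\Gamma_i$ by a diffeomorphism, so that the degree on $\Gamma_i$ is $1$. By approximation we may take $g$ Lipschitz. By Hopf's degree theorem, there are Lipschitz homotopies in $\Gamma_i$ from $g|_{\Gamma_i}$ to the identity, and from $g|_{\Gamma_j}$ to a constant for $j\ne i$. For $j\ne i$, continue the homotopy by moving the constant along a segment to $c_j$, and then expanding radially in $D_j$. Every homotopy now ends at the inclusion map.

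Attach a collar $\Gamma\times[0,1]$ to $E_R$ along $\Gamma\times\{0\}$. The resulting space is bi-Lipschitz equivalent to $E_R$, with $\Gamma\times\{1\}$ corresponding to $\Gamma$. Use $g$ on $E_R$ and the homotopies on the collar. We get a map $\varphi$ as in (\ref{compare}), whose image lies in the union of $\Gamma_i$, finitely many segments, and the $D_j$, $j\ne i$. Thus $H^d(E_R)\le(k-1)\omega_dR^d+o(1)$, which contradicts (\ref{rough}).\qed

We end this section with a criterion for flatness.

\begin{lem}\label{flat}
Suppose that the sum of the $P_i$ is direct, and that at almost every point the tangent plane of $E$ is one of the $P_i$. Then $E$ is a union of $k$ affine planes, parallel to $P_1,\dots,P_k$.
\end{lem}

\nd Let $\mu_i$ be the restriction of $H^d$ to the part of $E$ where the tangent plane is $P_i$. Given $e\in P_i$, choose $w\in\R^n$ with $p_iw=e$ and $p_jw=0$ for $j\ne i$. Stationarity, tested with $\phi w$ for $\phi\in C_c^1(\R^n)$, gives $\int\partial_e\phi\,d\mu_i=0$. So $\mu_i$ is invariant under translations along $P_i$.

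Far out, the $i$th end has tangent plane $P_i$, so it lies in $h_i+P_i$. By the invariance, $E$ contains this whole affine plane. These $k$ planes contribute $k\omega_dR^d$ to $H^d(E_R)$. By Lemma \ref{upper} the rest of $E$ has measure zero, and it is empty because $E$ is reduced.\qed

\section{The orthogonal case}

In this section $C$ is orthogonal, and $V=\bigoplus_iP_i$. For a $d$-plane $T$, let $J_i(T)$ be the Jacobian of $p_i|_T$, and let $t_i$ be the square of the Hilbert--Schmidt norm of $p_i|_T$. Then $\sum t_i\le d$, and the arithmetic-geometric mean inequality gives
\be\label{proj}
\sum_iJ_i(T)\le\sum_i(t_i/d)^{d/2}\le1.
\ee
For $d\ge3$, the left side equals $1$ only when $T$ is one of the $P_i$. For $d=2$, it equals $1$ exactly when
\be\label{conf}
T\subset V,\mbox{ and each }p_i|_T\mbox{ is a similarity or zero.}
\ee

\begin{pro}\label{orth}
A minimal set $E$ in $\R^n$ that has the orthogonal union $C$ as a blow-in limit is standard.
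\end{pro}

\nd Fix $i$. By (\ref{expand}), for $j\ne i$ the set $p_i(\Gamma_j)$ lies in a ball of $P_i$ of radius $O(R^{3/2-d})$. Let $y\in P_i$ lie outside these balls, with $|y|<R$. Then $y\in p_i(E_R)$, for otherwise $g=(p_i-y)/|p_i-y|$ would contradict Lemma \ref{nohole}. Hence
$$H^d(p_i(E_R))\ge\omega_dR^d-o(1).$$
Let $N_{i,R}(y)$ be the number of points of $E_R\cap p_i^{-1}(y)$. The area formula and Lemma \ref{upper} give
$$\int_{E_R}\Big(1-\sum_iJ_i(T_x)\Big)dH^d+\sum_i\int_{P_i}(N_{i,R}-1)_+\,dH^d\le o(1).$$
Both terms are nonnegative and nondecreasing in $R$, so both vanish. Thus $\sum_iJ_i=1$ almost everywhere on $E$, and
\be\label{inj}
\mbox{almost every }y\in P_i\mbox{ has at most one preimage in }E\mbox{ under }p_i.
\ee
If $d\ge3$ we conclude by Lemma \ref{flat}. From now on $d=2$. By continuity, (\ref{conf}) holds at all smooth points of $E$.

Let $G$ be a blow-up limit of $E$ at some point. We claim that $G$ is a transverse union. If not, (D) gives three planar sectors of $G$ with a common edge, spanned by a unit vector $t$. By (C) their planes satisfy (\ref{conf}). So $t\in V$, and $p_it\ne0$ for some $i$. Then $p_i$ is injective on each of the three planes. Near $t$, it sends two of the sectors to the same side of the line $\R p_it$, so the images of their interiors overlap. By (C), a rescaled copy of $E$ has two disjoint smooth parts whose projections contain a common open set. This contradicts (\ref{inj}), and proves the claim.

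By Lemma \ref{remov}, $E$ is the image of a proper minimal immersion of a surface $S$, which is injective outside a finite set. The surface $S$ has $k$ ends. They are graphs of bounded slope, and hence conformally punctured discs. Let $S'$ be a component of $S$, and $I$ the set of indices of its ends. Then $I\ne\emptyset$, since $S'$ is not compact.

In an isothermal coordinate on $S'$, each $p_i$ is harmonic, and $|\partial p_i||\bar\partial p_i|=0$ by (\ref{conf}). So $p_i$ is locally holomorphic or antiholomorphic. It is therefore constant or open on $S'$, and in the second case it is injective by (\ref{inj}).

For $i\in I$ the map $p_i$ is not constant. So $S'$ is orientable, and it is a closed Riemann surface minus finitely many points. Orient $P_i$, $i\in I$, so that $p_i$ is holomorphic. Being injective, $p_i$ extends to a meromorphic function of degree one, with its pole at the $i$th end. The closed surface is thus the Riemann sphere. In a coordinate $\zeta$ for which the ends are finite points $\zeta_i$, the map $p_i$ is a constant plus $v_i/(\zeta-\zeta_i)$.

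In particular $p_i(S')$ omits only finitely many points. By (\ref{inj}), $p_i$ is then constant on every other component. Finally, the projection onto $V^\perp$ is constant on each component, by (\ref{conf}). So the image of $S'$ is a piece of type $I$.\qed

\section{Two planes that make a small angle}

We now prove Theorem \ref{two}. The projections are replaced by retractions of the kind introduced by Lawlor \cite{La91}.

Let $\alpha$ be the angle between the planes. Since $\tan(\alpha/2)>2/\sqrt{d^2-4}$, we can choose $c$ with
$$\cot^2(\alpha/2)<c<(d^2-4)/4.$$
Let $\pi$ be the orthogonal projection onto $V=P_1\oplus P_2$. For $x\in\R^n$ set $r=|p_ix|$ and $s=|\pi x-p_ix|$. Let $U_i=\{cs^2<r^2\}$. The open sets $U_1$ and $U_2$ are disjoint, because for $x\in U_i$ the vector $\pi x$ makes an angle less than $\alpha/2$ with $P_i$. Define
$$f_i(x)=(1-cs^2/r^2)^{1/d}\,p_ix\ \mbox{ on }U_i,\qquad f_i=0\ \mbox{ elsewhere}.$$
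This map is continuous on $\R^n$ and smooth on $U_i$. Set $\tau=cs^2/r^2$. The largest Jacobian of $Df_i$ on a $d$-plane is $J=|\nabla(r^d-cs^2r^{d-2})|/(d\,r^{d-1})$, so
$$J^2=\Big(1-\frac{d-2}d\,\tau\Big)^2+\frac{4c}{d^2}\,\tau.$$
This convex function of $\tau$ equals $1$ at $0$, and $(4+4c)/d^2<1$ at $1$. Where $\tau=0$ we have $Df_i=p_i$. Hence, on $U_i$,
\be\label{jac}
\mbox{the Jacobian of }Df_i\mbox{ on a $d$-plane }T\mbox{ is }\le1,\mbox{ and is }<1\mbox{ if }T\ne P_i.
\ee

Let $E$ be minimal with blow-in limit $P_1\cup P_2$. Its ends are asymptotic to the affine planes $h_i+P_i$, whose projections to $V$ meet in a point. After a translation, we may assume that $h_1,h_2\in V^\perp$. By (\ref{expand}), $s/r=O(R^{1-d})$ on $\Gamma_i$. So $\Gamma_i\subset U_i$, the map $f_i$ equals $(1-O(R^{2-2d}))p_i$ on $\Gamma_i$, and it vanishes on the other boundary sphere. Lemma \ref{nohole}, applied to $(f_i-y)/|f_i-y|$, shows that $f_i(E_R\cap U_i)$ contains every $y\in P_i$ with $0<|y|<R(1-O(R^{2-2d}))$. Therefore
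$$H^d(f_i(E_R\cap U_i))\ge\omega_dR^d-O(R^{2-d}).$$
Compare this with Lemma \ref{upper}, using the area formula and (\ref{jac}), and let $R\to\infty$. We find that almost every point of $E$ lies in some $U_i$ and has tangent plane $P_i$. By Lemma \ref{flat}, $E$ is a union of two affine planes.

Conversely, let $E=(h_1+P_1)\cup(h_2+P_2)$, again with $h_i\in V^\perp$. Let $\varphi$ be a deformation, and take $R$ large. On $\Gamma_i$ we have $f_i\circ\varphi=p_i$, so $f_i(\varphi(E_R))$ contains the disc of radius $R$ in $P_i$. By (\ref{jac}), $H^d(\varphi(E_R)\cap U_i)\ge\omega_dR^d$. Adding these two inequalities, we see that $E$ is minimal.\qed

\part{Almost orthogonal unions}

\section{Introduction}

Inequality (\ref{proj}) can fail as soon as the planes are not orthogonal. What survives a perturbation is the smoothness of the sets found in Part I. We prove this in Section 7. In Section 8 we identify the global minimal sets, and in Section 9 we check that all standard sets are minimal.

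\section{Local regularity}

We prove Theorem \ref{local} by induction on $k$. For $k=1$ it follows from (B) and (C). Let $k\ge2$. For $d\ge3$ it is enough to show that each submanifold has connected boundary. Indeed, it then lies close to one plane $P_i$ by the convex hull property. Its measure is dominated by $H^d|_E$, so (B) and Allard's theorem make it a graph when $\e_0$ is small.

Let $E_j$ be minimal in $B(0,2)$, with $\delta_2(E_j,C)\to0$. It suffices to prove the conclusion along a subsequence. Take $\gamma$ from Lemma \ref{sheets}, and reduce it so that $\gamma<\delta_1(P_i,C)$ for all $i$.

We select a critical scale, in the spirit of \cite{2p}. Let $\rho_j\ge0$ be the least number for which there is $x_j\in\overline B(0,1/2)$ with
\be\label{stop}
\delta_s(E_j-x_j,C)\le\gamma\quad\mbox{for }\rho_j<s<1.
\ee
It exists by compactness, and $\rho_j\to0$. If $x$ is a limit point of the $x_j$, then $\delta_s(C-x,C)\le\gamma$ for all $s\in(0,1)$. Letting $s\to0$ shows that $x=0$. So $x_j\to0$.

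If $\rho_j=0$ for infinitely many $j$, we use Lemma \ref{sheets} with $a=0$ around $x_j$, and (C) away from the origin. They show that $E_j\cap\overline B(0,1)\bs\{x_j\}$ consists of $k$ disjoint punctured discs. By Corollary \ref{inter} and Lemma \ref{remov}, each extends smoothly across $x_j$, and we are done. So assume that $\rho_j>0$.

We have $s_j^{-1}(E_j-x_j)\to C$ when $s_j\to0$ slowly enough. By Corollary \ref{inter} this holds for every intermediate sequence. Consequently
\be\label{neck}
\lim_{\Lambda\to\infty}\ \limsup_{j\to\infty}\ \sup_{\Lambda\rho_j\le s\le1}\delta_s(E_j-x_j,C)=0.
\ee
Along a subsequence, $F_j=\rho_j^{-1}(E_j-x_j)$ converges to a minimal set $F$ in $\R^n$. By (\ref{neck}), its blow-in limit is $C$.

The set $F$ is not a translate of $C$. Suppose that $F=C+y$, and set $x_j'=x_j+\rho_jy$. By (\ref{neck}), we can fix $\Lambda$ so that for large $j$ and $\Lambda\rho_j\le s\le1$,
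$$\delta_s(E_j-x_j',C)\le\delta_s(E_j-x_j,C)+|y|/\Lambda\le\gamma.$$
For $\rho_j/2\le s\le\Lambda\rho_j$ the left side tends to $0$ uniformly, since $F_j-y\to C$. This contradicts the choice of $\rho_j$.

In the situation of Theorem \ref{two}, it follows that $F$ consists of two disjoint affine planes. In the orthogonal case, $F$ is standard by Proposition \ref{orth}. Call a point \emph{multiple} if it lies on several pieces. Two pieces have at most one common point, so there are finitely many multiple points. Each lies on at most $k-1$ pieces, because $F$ is not a translate of $C$, and the tangent planes of these pieces are mutually orthogonal.

Consider the graph that joins each multiple point to the pieces containing it. Then
\be\label{forest}
\mbox{this graph has no cycle.}
\ee
Indeed, along a cycle the differences of consecutive points would be nonzero vectors with sum zero, lying in distinct and hence mutually orthogonal spaces $V_I$.

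Now fix $r$ small and $\Lambda$ large. For large $j$, the rescaled copy of $E_j\cap\overline B(0,1)$ has three parts.

1) Around each multiple point $y$, the induction hypothesis applies to $r^{-1}(F_j-y)$ and describes $F_j\cap\overline B(y,r)$.

2) In $\overline B(0,\Lambda)$ minus the balls $B(y,r)$, the set $F_j$ is a small smooth perturbation of $F$, by (C). So it is a disjoint union of perforated pieces.

3) Outside $B(0,\Lambda)$ it consists of $k$ disjoint annuli, by Lemma \ref{sheets} and (C).

We glue these manifolds along their common boundary spheres. By (\ref{forest}), every resulting component is assembled in the pattern of a tree, and it contains at most one of the submanifolds from each ball $\overline B(y,r)$. So it is embedded, and two components meet in a finite set. If $d=2$, spheres with holes glued along a tree give a sphere with holes. If $d\ge3$, each submanifold in 1) has one boundary sphere, so it merely fills one hole of one plane. Each component then has connected boundary. This proves Theorem \ref{local}.\qed

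\section{The list of global minimal sets}

We use the following theorem of Micallef (\cite{Mi}, Theorem IV). \emph{A complete, connected, oriented, stable minimal surface in $\R^n$, of genus zero and finite total curvature, lies in an affine subspace in which it is holomorphic for some orthogonal complex structure.}

All orthogonal unions of $k$ planes of dimension $d$ in $\R^n$ are congruent, so they share the same $\e_0$ in Theorem \ref{local}. If $\e$ is small and $C$ is $\e$-orthogonal, the Gram--Schmidt process gives an orthogonal union $C_0$ with $\delta_2(C,C_0)\le\e_0/2$.

Let $E$ be minimal with blow-in limit $C$. For large $R$, Theorem \ref{local} applies to $R^{-1}E$ and $C_0$. Adding the ends given by Proposition \ref{ends}, we write $E$ as a finite union of connected, properly embedded minimal submanifolds, which meet in finitely many points. Let $\Sigma$ be one of them, and $I$ the set of indices of its ends.

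If $I=\{i\}$, which is always the case for $d\ge3$, then $\Sigma$ has density one at infinity. By monotonicity it is an affine plane, and it is parallel to $P_i$.

Otherwise $d=2$, and $\Sigma$ is orientable of genus zero. Its total curvature is finite by (\ref{drift}). A compactly supported variation of $\Sigma$ that vanishes near the intersection points extends to a deformation which fixes the rest of $E$. So its second variation is nonnegative. A logarithmic cutoff removes the restriction at these points, and $\Sigma$ is stable.

By Micallef's theorem, $\Sigma$ is parametrized by a holomorphic map on the sphere minus points $\zeta_i$, $i\in I$, which we may take finite. Since the total curvature is finite, this map is meromorphic \cite{CO}. Its poles are simple, because each end is a single graph. The residue at $\zeta_i$ spans over $\C$ the limit tangent plane $P_i$. Hence $\Sigma$ has the form (\ref{curve}), and $E$ is standard.\qed

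\section{The standard sets are minimal}

It remains to prove the converse in Theorem \ref{main}. Since a deformation may superpose several sheets, the usual calibration of a complex curve is not enough. We first show that some minimizer has no superposed sheets.

Let $G=(\Z/3\Z)^k$, with norm $1$ on every nonzero element. We use flat chains with coefficients in $G$. Fleming \cite{Fl} proved compactness, lower semicontinuity of the mass $M$, and rectifiability for these chains. With our norm, $M(T)$ is the $H^d$ measure of the set where the coefficient of $T$ is nonzero. In particular
\be\label{mass}
M(\varphi_\#T)\le H^d(\varphi(\spt T))
\ee
for Lipschitz $\varphi$ and compactly supported $T$ of finite mass.

A mass-minimizing chain defines a varifold of multiplicity one, stationary away from $\spt\partial T$. By monotonicity, its mass measure there is $H^d|_{\spt T}$. By (\ref{mass}), $\spt T$ is then a minimal set in every ball that misses $\spt\partial T$.

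\begin{lem}\label{smooth}
Let $C_0$ be an orthogonal union, and $g_1,\dots,g_k\in G\bs\{0\}$. Let $\Gamma_1,\dots,\Gamma_k\subset\partial B(0,1)$ be smooth oriented $(d-1)$-spheres, close enough in $C^2$ to the $k$ components of $C_0\cap\partial B(0,1)$. Let $T$ minimize mass among chains with boundary $\sum g_i[\Gamma_i]$. Then $\spt T$ is a finite union of compact connected $C^1$ submanifolds that meet in finitely many interior points. Their boundary components are the $\Gamma_i$, each occurring once.
\end{lem}

\nd Take minimizers $T_j$ whose boundary spheres converge in $C^2$ to $C_0\cap\partial B(0,1)$. We may assume that the orientations and coefficients are fixed, and it suffices to get the conclusion along a subsequence. The $T_j$ are supported in $\overline B(0,1)$, and comparison with cones gives $M(T_j)\le k\omega_d+o(1)$. A subsequence converges to a chain $T_\infty$ with $M(T_\infty)\le k\omega_d$.

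Let $P_i$ be the planes of $C_0$. Any chain with boundary $\sum g_i\partial[P_i\cap B(0,R)]$ projects under $p_i$ to $g_i[P_i\cap B(0,R)]$, by the constancy theorem. By (\ref{proj}), its mass is at least $k\omega_dR^d$. This has two consequences. First, $M(T_j)\to M(T_\infty)=k\omega_d$, so the mass measures converge. Second, the chain
$$T_\infty+\sum_ig_i[P_i\bs B(0,1)]$$
minimizes mass in every ball. Its support is a minimal set that coincides with $C_0$ outside the closed unit ball. By Proposition \ref{orth}, it is $C_0$.

So the mass measures of the $T_j$ converge to $H^d|_{C_0\cap B(0,1)}$, and by monotonicity the supports converge too. For large $j$, Theorem \ref{local} describes $\spt T_j$ near the origin, and (C) describes it at the other interior points.

At boundary points, the mass in balls of a small fixed radius $r$ is at most $(\frac12+o(1))\omega_dr^d$. Allard's boundary regularity theorem \cite{All75} applies to varifolds of density at least one that are stationary away from a $C^2$ boundary and have mass ratio close to $\frac12$ in a small ball. It shows that, in a neighborhood of fixed size of each $\Gamma_i$, the support is a $C^1$ manifold with boundary $\Gamma_i$.\qed

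Now let $C$ be $\e$-orthogonal, and let $E=\Sigma_1\cup\dots\cup\Sigma_m$ be a standard set with pieces $\Sigma_a$. Orient the planes arbitrarily, and the curves by their complex structures. Each $\Sigma_a$ is calibrated by a constant form of comass one: the volume form of the plane, or the K\"ahler form of $V_I$. Let $e_1,\dots,e_k$ be the basis of $G$, and set
$$T_R=\sum_ae_a[\Sigma_a\cap B(0,R)].$$
The sets $R^{-1}(E\cap\partial B(0,R))$ converge smoothly to $C\cap\partial B(0,1)$. So if $\e$ is small, depending only on $d,k,n$, then Lemma \ref{smooth} applies after scaling to a minimizer $T$ with $\partial T=\partial T_R$, for all large $R$.

Let $S$ be one of the submanifolds that form $\spt T$. By the constancy theorem, the coefficient of $T$ on $S$ is locally constant with respect to a local orientation. Since $G$ has no element of order two, $S$ is orientable, and its contribution to $T$ is $g[S]$ for a single $g\ne0$. Looking at a boundary component, we can orient $S$ so that $g=e_a$ for some $a$. The elements $\pm e_1,\dots,\pm e_k$ are distinct. So every boundary component of $S$ is a boundary component of $\Sigma_a\cap B(0,R)$, with the same orientation.

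Thus the submanifolds with coefficient $e_a$ add up to an integral current with the same boundary as $[\Sigma_a\cap B(0,R)]$. By the calibration, their total area is at least $H^d(\Sigma_a\cap B(0,R))$. Summing over $a$, we get $M(T)\ge H^d(E\cap\overline B(0,R))$.

Finally, let $\varphi$ be a deformation in a ball contained in $B(0,R)$. Then $\partial\varphi_\#T_R=\partial T$, and by (\ref{mass}),
$$H^d(E\cap\overline B(0,R))\le M(T)\le M(\varphi_\#T_R)\le H^d\big(\varphi(E\cap\overline B(0,R))\big).$$
Hence $E$ is minimal. Its blow-in limit is $C$, and the proof of Theorem \ref{main} is complete.\qed

\end{document}
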